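\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.2\parindent}

\newcommand{\divv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ini}{\mathrm{in}}
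\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[Vanishing densities in cross-diffusion systems]
{Vanishing densities and sharp local well-posedness for cross-diffusion systems with incomplete diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system $\partial_tu_i=\divv(u_i\nabla(Bu)_i)$ on $\T^d$, where $B$ is symmetric, positive semidefinite and of arbitrary rank. Druet, Hopf and J\"ungel constructed local classical solutions for strictly positive data in $H^s$, $s>d/2+1$. We remove the positivity hypothesis. A unique local classical solution exists whenever $\sqrt{\uin}\in H^s$ with $s>d/2+1$, and for every non-negative $\uin\in H^s$ with $s>d/2+2$. In the second case one derivative may be lost, and both the threshold and the loss are sharp. The two existence results follow from well-posedness, without loss, in a class defined by density-weighted Littlewood--Paley norms. We also show that the exponent $d/2+1$ cannot be lowered for positive data, that solutions are global near non-degenerate equilibria, and that smooth positive solutions can blow up in finite time for two species with different mobilities.
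\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem for $n$ non-negative densities $u=(u_1,\dots,u_n)$ governed by
\begin{equation}\label{eq:B}\tag{$\mathsf{B}$}
\partial_tu_i=\divv(u_i\nabla p_i),\quad p=Bu,\qquad t>0,\ x\in\T^d,\ i=1,\dots,n.
\end{equation}
The integers $n,d\ge1$ are arbitrary, and our standing assumption is that
\begin{equation}\label{eq:hp}
B=(b_{ij})\in\R^{n\times n}\text{ is symmetric, positive semidefinite and non-zero.}
\end{equation}
Systems of this form are mean-field limits of interacting particles~\cite{CDJ}. The basic example is the model of~\cite{BGHP,GP} for populations that avoid crowding,
\begin{equation}\label{eq:Rk1}\tag{\textsf{Rk1}}
\partial_tu_i=k_i\divv(u_i\nabla\pp),\qquad \pp=u_1+\dots+u_n,
\end{equation}
with mobilities $k_i>0$. The functions $u_i/k_i$ solve~\eqref{eq:B} with $b_{ij}=k_ik_j$, so results on~\eqref{eq:B} apply to~\eqref{eq:Rk1}. Pressures $\sum_ia_iu_i$ with $a_i>0$ are covered by a further rescaling.

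System~\eqref{eq:B} degenerates in two ways: the matrix $B$ may have a kernel, and the densities may vanish. Druet, Hopf and J\"ungel dealt with the first degeneracy by transforming~\eqref{eq:B} into a symmetric hyperbolic--parabolic system. Their main result is the following.

\begin{theoremA}[{\cite[Theorem~2.6]{DHJ}}]
Let $s>d/2+1$, and let $\uin\in H^s(\T^d)$ take values in a set $\mathcal D_0\Subset(0,\infty)^n$. Then~\eqref{eq:B} has a unique positive classical solution $u\in C([0,T];H^s)$ with $\partial_tu,\nabla^2Bu\in L^2(0,T;H^{s-1})$ and $u(0)=\uin$, where $T=T(\|\uin\|_{H^s},\mathcal D_0)>0$.
\end{theoremA}

Our aim is to treat both degeneracies together, and to determine the regularity that this requires.

\subsection*{Motivation and key aspects}

Theorem~A asks that every species be present everywhere. It excludes compactly supported and segregated populations, which are the configurations studied in~\cite{BGHP}. The normal form of~\cite{DHJ} involves $\log u_i$ and is singular on the boundary of $(0,\infty)^n$. The obstruction does not come from this particular choice of variables. For three species with different mobilities, the hyperbolic part of~\eqref{eq:Rk1} has a Jordan block at certain boundary states, and we shall see that the $H^s$ norm of the solution then cannot be bounded in terms of that of the datum.

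We work in the original variables and measure the part $P_ju_i$ of $u_i$ at frequency $2^j$ by
\begin{equation}\label{eq:idea}
\int_{\T^d}\frac{|P_ju_i|^2}{u_i+4^{-j}}\,\dd x .
\end{equation}
The weight $1/u_i$ comes from the Hessian of the Shannon entropy and symmetrises the second-order terms. The shift $4^{-j}$ is small enough for the resulting error to be absorbed by the dissipation. It is also large enough for the weight to vary slowly on the length scale $2^{-j}$, provided that $\sqrt{u_i}$ is Lipschitz. The estimates close because the quantities~\eqref{eq:idea} control this Lipschitz constant.

We obtain the following results.
\begin{itemize}[leftmargin=\parindent]
\item System~\eqref{eq:B} is locally well posed in the classes defined by~\eqref{eq:idea}, with no lower bound on any density or on their sum. This covers all data with $\sqrt{\uin}\in H^s$, $s>d/2+1$, all non-negative data in $H^s$, $s>d/2+2$, and the corresponding Besov endpoints.
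\item For non-negative data, the threshold $d/2+2$ and the loss of one derivative are optimal. For positive data, the threshold $d/2+1$ cannot be lowered.
\item Solutions are global if the diffusion is non-degenerate on the range of $B$ and $\nabla B\uin$ is small. In general they are not global, even for smooth positive data.
\end{itemize}

\subsection*{Comparison to existing literature}

For equal mobilities, the pressure in~\eqref{eq:Rk1} solves a closed equation, and Druet and J\"ungel~\cite{DJ} obtained global classical solutions when the total density is positive. For general $B$, Hopf and J\"ungel~\cite{HJ} constructed global measure-valued solutions and proved weak--strong uniqueness by a relative entropy argument. Elbar~\cite{Elbar} proved that~\eqref{eq:Rk1} has global weak solutions for bounded non-negative data when $d=1$ and $n=2$. Parker~\cite{Parker} exploited the hyperbolic structure of a related one-dimensional system with drifts. Smooth solutions with vacuum were studied for a scalar equation in~\cite{LZ} and for a different one-dimensional system in~\cite{BGPS}. The critical Besov theory of Adogbo and Danchin~\cite{AD} concerns hyperbolic--parabolic systems with a non-degenerate symmetriser and an elliptic diffusive block. We know of no earlier construction of classical solutions to~\eqref{eq:B} for general $B$ and vanishing densities, and of no earlier proof of blow-up from positive data.

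Several of our tools have precedents. Taking a power of the density as an unknown near vacuum is due to Makino, Ukai and Kawashima~\cite{MUK}. Energies in which a coefficient is regularised at a frequency-dependent level go back to Colombini, De Giorgi and Spagnolo~\cite{CDS}. Lemma~\ref{l:lip} is a variant of Glaeser's inequality~\cite{Glaeser}, and Proposition~\ref{p:envelope} uses the frequency envelopes of Tao~\cite{Tao}. The Hellinger distance, on which our uniqueness proof rests, was used for nonlocal cross-diffusion systems by J\"ungel, Nguyen and Sun~\cite{JNS}. Theorem~A, for one integer value of $s$, supplies our approximate solutions.

\subsection*{Outline}

Section~\ref{sec:main} contains the statements. The weighted estimates are developed in Section~\ref{sec:weighted} and applied to the Cauchy problem in Section~\ref{sec:local}. Section~\ref{sec:optimal} proves the optimality results, and Section~\ref{sec:global} treats global existence and blow-up.

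\subsection*{Notation}

We take $\T^d=\R^d/(2\pi\mathbb Z)^d$ and put $s_0:=d/2+1$. The norms of $L^2$ and $L^\infty$ in space are written $\|\cdot\|$ and $\|\cdot\|_\infty$, and square roots of vectors are taken componentwise. With $|B|$ the operator norm, \eqref{eq:hp} gives
\begin{equation}\label{eq:Bxi}
\xi\cdot B\xi\ge|B|^{-1}|B\xi|^2\quad\text{for all }\xi\in\R^n.
\end{equation}
Fix a smooth, radial and radially non-increasing function $\chi$ on $\R^d$ with $\chi(\xi)=1$ for $|\xi|\le1/2$ and $\chi(\xi)=0$ for $|\xi|\ge1$. For $j\in\mathbb Z$, let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. If $j\le0$, then $S_jf$ is the mean of $f$. For $j\ge1$ we set $P_j=S_j-S_{j-1}$. Its symbol vanishes unless $2^{j-2}<|\xi|<2^j$. Sums over dyadic indices run over positive integers. For $s>0$, the Besov space $\Bes^s_{2,q}$ has the norm $\|f\|_{L^1}+\|(2^{js}\|P_jf\|)_j\|_{\ell^q}$. We recall that $\Bes^s_{2,2}=H^s$, and that $\Bes^{d/2}_{2,1}$ is an algebra of continuous functions which is stable under composition with smooth maps~\cite{BCD}. All constants may depend on $d$, $n$, $B$ and the regularity indices.

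\section{Main results}\label{sec:main}

\subsection{Well-posedness for non-negative data}

\begin{definition}[The classes $\X^s_q$]\label{def:X}
For $u\in C(\T^d;[0,\infty)^n)$ and $j\ge1$, let
\[
\omega_j[u_i]:=\sqrt{u_i+4^{-j}},\qquad
E_j[u]:=\bigg(\sum_{i=1}^n\Big\|\frac{P_ju_i}{\omega_j[u_i]}\Big\|^2\bigg)^{1/2}.
\]
For $s>0$ and $1\le q\le2$, the class $\X^s_q$ consists of those $u$ for which
\[
[u]_{s,q}:=\|u\|_{L^1}+\big\|(2^{js}E_j[u])_j\big\|_{\ell^q}<\infty,
\]
where $\|u\|_{L^1}=\sum_i\int u_i\,\dd x$. It carries the metric $\|u-v\|_\infty+\|(2^{js}(E_j[u]-E_j[v]))_j\|_{\ell^q}$. The pair $(s,q)$ is called \emph{admissible} if $s>s_0$ or $(s,q)=(s_0,1)$.
\end{definition}

Each $E_j$ is continuous under uniform convergence. Hence $u^\nu\to u$ in $\X^s_q$ if and only if $u^\nu\to u$ uniformly and the sequences $(2^{js}E_j[u^\nu])_j$ have uniformly small tails in $\ell^q$. For admissible pairs, $\X^s_q\subset\X^{s_0}_1$ continuously.

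\begin{definition}[Solutions]\label{def:sol}
A \emph{strong solution} on $[0,T]$ is a function $u\in C([0,T]\times\T^d;[0,\infty)^n)$ with $p=Bu\in L^1(0,T;W^{2,\infty})$ that satisfies~\eqref{eq:B} in distributions. It is called \emph{classical} if, on $(0,T)\times\T^d$, the function $u$ is of class $C^1$, each $\nabla^2p_i$ is continuous where $u_i>0$, each flux $u_i\nabla p_i$ is everywhere differentiable in $x$, and~\eqref{eq:B} holds at every point.
\end{definition}

\begin{theorem}[Local well-posedness]\label{thm:main}
Let $(s,q)$ be admissible and $\uin\in\X^s_q$. There are a time $T^*=T^*(\uin)\in(0,\infty]$, independent of $(s,q)$, and a classical solution of~\eqref{eq:B} with $u(0)=\uin$ and
\[
u\in C([0,T^*);\X^s_q),\qquad Bu\in L^2_\loc([0,T^*);\Bes^{s+1}_{2,q}).
\]
It has the following properties.
\begin{enumerate}
\item The time $T^*$ is bounded below in terms of an upper bound for $[\uin]_{s_0,1}$.
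\item Any strong solution with datum $\uin$ agrees with $u$ as long as both are defined.
\item If $\uin_\nu\to\uin$ in $\X^s_q$ and $T<T^*(\uin)$, then $T<T^*(\uin_\nu)$ for large $\nu$. Moreover, $u_\nu\to u$ in $C([0,T];\X^s_q)$ and $Bu_\nu\to Bu$ in $L^2(0,T;\Bes^{s+1}_{2,q})$.
\item If $T^*<\infty$, then
\begin{equation}\label{eq:criterion}
\sup_{t<T^*}\Lip\sqrt{u(t)}+\int_0^{T^*}\|\nabla^2Bu\|_\infty\,\dd t=\infty.
\end{equation}
\end{enumerate}
\end{theorem}

In terms of the usual function spaces, this reads as follows.

\begin{theorem}[Local classical solutions for Sobolev data]\label{thm:sobolev}
Let $\uin\ge0$. In each of the following cases Theorem~\ref{thm:main} applies, so that~\eqref{eq:B} has a unique local classical solution.
\begin{enumerate}
\item If $s>d/2+1$ and $\sqrt{\uin}\in H^s$, then $T^*\ge c\|\sqrt{\uin}\|_{H^s}^{-2}$ and
\[
u\in C([0,T^*);H^s),\qquad Bu\in L^2_\loc([0,T^*);H^{s+1}).
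\]
\item If $s>d/2+2$ and $\uin\in H^s$, then $T^*\ge c\|\uin\|_{H^s}^{-1}$ and
\[
u\in C([0,T^*);H^{s-1}),\qquad Bu\in L^2_\loc([0,T^*);H^{s}).
\]
\item If $\uin\in C^\infty$, then $u\in C^\infty([0,T^*)\times\T^d)$.
\end{enumerate}
The constant $c>0$ depends only on $s$, $d$ and $B$.
\end{theorem}

A strictly positive function in $H^s$ has its square root in $H^s$, so part~(i) contains Theorem~A.

\subsection{Optimality}

The range of exponents in Theorem~\ref{thm:main} and in Theorem~\ref{thm:sobolev}~(ii) cannot be enlarged, whatever the matrix $B$.

\begin{theorem}[Threshold for non-negative data]\label{thm:threshold}
There is a continuous non-negative $\uin\in H^{d/2+2}$, belonging to $\X^s_q$ for every pair $(s,q)$ that is not admissible, for which~\eqref{eq:B} has no strong solution on any interval $[0,T]$.
\end{theorem}

No part of the derivative lost in Theorem~\ref{thm:sobolev}~(ii) can be recovered, even when the total density is strictly positive.

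\begin{theorem}[Loss of one derivative]\label{thm:loss}
Consider~\eqref{eq:Rk1} with $n\ge3$ and $k_1<k_2<k_3$. Let $s>d/2+2$ and $\eta>0$. There are smooth non-negative data $\bar u^\ini$ and $\uin_\lambda$, with $\pp$ bounded below by a fixed positive constant, such that $\uin_\lambda\to\bar u^\ini$ in $H^s$ as $\lambda\to\infty$, while
\[
\sup_{0\le t\le T}\|u_\lambda(t)\|_{H^{s-1+\eta}}\to\infty\quad\text{for every }T\in(0,T^*(\bar u^\ini)).
\]
\end{theorem}

It was suggested in~\cite{DHJ} that the exponent $d/2+1$ in Theorem~A should be essentially optimal. The next result confirms this.

\begin{theorem}[Threshold for positive data]\label{thm:positive}
Consider~\eqref{eq:Rk1} with $n=2$ and $k_1\ne k_2$. Let $\max\{1,d/2\}<s<d/2+1$, and let $\bar u^\ini$ be smooth and positive with non-constant pressure. For all $\eps,T,K>0$ there is a smooth positive $\uin$ with $\|\uin-\bar u^\ini\|_{H^s}\le\eps$ such that either $T^*(\uin)\le T$ or $\sup_{t\le T}\|u(t)\|_{H^s}>K$.
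\end{theorem}

\subsection{Global existence and blow-up}

Every $u$ for which $Bu$ is constant is a steady state. In the next theorem, the datum itself need not be close to a constant, and some species may vanish.

\begin{theorem}[Global solutions]\label{thm:global}
For $s>d/2+1$ and $R,\kappa>0$ there is $\mu>0$ with the following property. Suppose that $[\uin]_{s,2}\le R$, $\|\nabla B\uin\|_{H^{s-1}}\le\mu$ and
\begin{equation}\label{eq:nondeg}
\sum_{i=1}^n\uin_i(x)\xi_i^2\ge\kappa|\xi|^2\quad\text{for all }x\in\T^d,\ \xi\in\ran B.
\end{equation}
Then $T^*=\infty$, and $u(t)$ converges exponentially fast in $H^{s-1}$ to a function $u_\infty$ for which $Bu_\infty$ is constant.
\end{theorem}

For~\eqref{eq:Rk1}, condition~\eqref{eq:nondeg} only asks for a positive lower bound on $\pp$. The smallness assumption cannot be dropped.

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Consider~\eqref{eq:Rk1} with $n=2$, $k_1\ne k_2$ and any $d\ge1$. There are smooth positive data, arbitrarily close in $L^\infty$ to a constant state, for which $T^*<\infty$. The solution stays in a compact subset of $(0,\infty)^2$, and $\sup_{t<T^*}\|\nabla u(t)\|_\infty=\infty$.
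\end{theorem}

\begin{remark}
We leave two points open. Theorem~\ref{thm:positive} does not cover positive data in the borderline space $H^{d/2+1}$. Also, at low regularity Theorem~\ref{thm:main} gives continuity of $\nabla^2p_i$ across the zero set of $u_i$ only in $x$, for almost every $t$. If $s>d/2+2$ in that theorem, then $\nabla^2u$ is jointly continuous.
\end{remark}

\section{Weighted Littlewood--Paley estimates}\label{sec:weighted}

\subsection{The weights}

Let $\rho\ge0$ be a scalar function with $\Lip\sqrt\rho\le L$, and write $\omega_j=\omega_j[\rho]$. The function $\omega_j$ is $L$-Lipschitz and $\omega_j\ge2^{-j}$. Therefore
\begin{equation}\label{eq:slow}
\begin{aligned}
\omega_j(x-y)&\le(1+L2^j|y|)\,\omega_j(x),\\
|\rho(x-y)-\rho(x)|&\le2L|y|(1+L2^j|y|)\,\omega_j(x).
\end{aligned}
\end{equation}
For a rapidly decreasing function $K$ on $\R^d$, put $K_j=2^{jd}K(2^j\cdot)$. Convolutions are taken over $\R^d$, with functions on $\T^d$ extended periodically. By~\eqref{eq:slow} and Young's inequality,
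\begin{equation}\label{eq:conv}
\|(K_j*g)/\omega_j\|\le C_L\|g/\omega_j\|.
\end{equation}
This applies to $P_j$ and $2^{-j}\nabla P_j$. It also applies to $2^{-j}\nabla$ acting on functions with spectrum in $\{|\xi|\le2^{j+2}\}$, since $\nabla=\nabla S_{j+3}$ on such functions. We note that $1/4\le\omega_j/\omega_k\le4$ if $|j-k|\le2$.

When $j$ is fixed, we split a function $\phi$ as
\[
\phi^\lo:=S_{j-3}\phi,\qquad \phi^\hi:=\phi-\phi^\lo=\sum_{k\ge j-2}P_k\phi.
\]
Then $P_j\phi^\lo=0$, $P_j((\phi^\lo)^2)=0$ and $\|\phi^\hi\|_\infty\le C2^{-j}\|\nabla\phi\|_\infty$.

\subsection{The classes $\X^s_q$}

\begin{lemma}[Lipschitz square root]\label{l:lip}
If $[u]_{s_0,1}\le R$, then $\|u\|_{C^1}+\Lip\sqrt u\le C(R)$.
\end{lemma}

\begin{proof}
We may assume that $u$ is scalar. Put $c_j=2^{js_0}E_j[u]$, so that $\sum_jc_j\le R$. Since $\|P_ju\|\le(1+\|u\|_\infty)^{1/2}E_j[u]$, Bernstein's inequality gives $u\in C^1$ and $\|u\|_{C^1}\le CR(1+\|u\|_\infty)^{1/2}$. Hence $\|u\|_{C^1}\le C(R)$.

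Let $\delta>0$, $z=\sqrt{u+\delta}$ and $L=1+\|\nabla z\|_\infty<\infty$. Then
\[
\omega_j[u](x-y)\le(z(x)+L2^{-j})(1+2^j|y|).
\]
We write $\nabla^mP_ju=2^{jm}K_j*P_ju$ with a Schwartz kernel $K$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:pointwise}
|\nabla^mP_ju(x)|\le Cc_j2^{j(m-1)}\big(z(x)+L2^{-j}\big),\qquad m=0,1,2.
\end{equation}
It follows that, for all $h\in\R^d$,
\[
|P_ju(x+h)-P_ju(x)-h\cdot\nabla P_ju(x)|\le Cc_j\big(|h|z(x)+L|h|^2\big).
\]
Indeed, $z\le z(x)+L|h|$ on the segment from $x$ to $x+h$. If $2^j|h|\le1$, we use Taylor's formula and~\eqref{eq:pointwise} with $m=2$. Otherwise we bound the three terms separately. Summing over $j$ and using $u(x+h)\ge0$, we obtain
\[
-h\cdot\nabla u(x)\le z(x)^2+CR\big(|h|z(x)+L|h|^2\big).
\]
Choose $h$ opposite to $\nabla u(x)$ with $|h|=z(x)/\sqrt L$. This gives $|\nabla u(x)|\le C(1+R)\sqrt L\,z(x)$. Thus $L\le1+C(1+R)\sqrt L$, and so $L\le C(1+R)^2$. We conclude by letting $\delta\to0$.
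\end{proof}

\begin{lemma}[Comparison with Besov spaces]\label{l:compare}
Let $(s,q)$ be admissible.
\begin{enumerate}
\item The inclusions $\{u\in\Bes^{s+1}_{2,q}:u\ge0\}\subset\X^s_q\subset\Bes^s_{2,q}$ are continuous, and
\[
[u]_{s,q}\le C\|u\|_{\Bes^{s+1}_{2,q}},\qquad \|u\|_{\Bes^s_{2,q}}\le C(1+\|u\|_\infty)^{1/2}[u]_{s,q}.
\]
\item If $u_i=z_i^2$ with $\|z\|_{\Bes^s_{2,q}}\le R$, then $[u]_{s,q}\le C(R)$.
\item If $\vartheta$ is a probability density and $\delta\ge0$, then $E_j[\vartheta*u+\delta]\le E_j[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Again we may take $u$ scalar. Part~(i) follows from $2^{-j}\le\omega_j\le(1+\|u\|_\infty)^{1/2}$ and the description of convergence given after Definition~\ref{def:X}.

In~(ii) we have $\Lip\sqrt u\le\Lip z\le CR$ and $P_ju=P_j\big(z^\hi(2z-z^\hi)\big)$. Since $|2z-z^\hi|\le C(R)\omega_j$, inequality~\eqref{eq:conv} gives $E_j[u]\le C(R)\sum_{k\ge j-2}\|P_kz\|$. Young's inequality for sequences concludes the proof.

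For~(iii), the Cauchy--Schwarz inequality gives
\[
|\vartheta*P_ju|^2\le\big(\vartheta*(|P_ju|^2/\omega_j^2)\big)\,(\vartheta*u+4^{-j}).
\]
We divide by $\vartheta*u+\delta+4^{-j}$ and integrate.
\end{proof}

\subsection{Commutator estimates}

\begin{lemma}\label{l:comm}
Let $\rho\ge0$, $\Lip\sqrt\rho\le L$ and $\omega_j=\omega_j[\rho]$. For scalar functions $f\in L^\infty$ and $\phi\in W^{2,\infty}$, put $\widetilde F_j=\sum_{|k-j|\le2}\|P_kf/\omega_k\|$. Then
\begin{align}
\big\|\omega_j^{-1}\big(P_j\divv(f\nabla\phi^\lo)-\nabla\phi\cdot\nabla P_jf\big)\big\|&\le C_L\|\nabla^2\phi\|_\infty\widetilde F_j,\label{eq:c1}\\
\big\|\omega_j^{-1}\big(P_j\divv(\rho\nabla\phi^\hi)-\rho\Delta P_j\phi\big)\big\|&\le C_L\|\nabla\phi^\hi\|,\label{eq:c2}\\
\big\|\omega_j^{-1}P_j\divv(f\nabla\phi^\lo)\big\|&\le C_L2^j\|\nabla\phi\|_\infty\widetilde F_j,\label{eq:c3}\\
\big\|\omega_j^{-1}P_j\divv(f\nabla\phi^\hi)\big\|&\le C_L2^j\|f/\omega_j\|_\infty\|\nabla\phi^\hi\|.\label{eq:c4}
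\end{align}
\end{lemma}

\begin{proof}
Let $\tilde f=\sum_{|k-j|\le2}P_kf$. Comparing spectra, we see that $P_j(f\nabla\phi^\lo)=P_j(\tilde f\nabla\phi^\lo)$; for $j\le3$ both sides vanish. Thus~\eqref{eq:c3} and~\eqref{eq:c4} follow from~\eqref{eq:conv}.

The difference in~\eqref{eq:c1} equals
\[
[P_j,\nabla\phi^\lo]\cdot\nabla\tilde f+P_j(\tilde f\Delta\phi^\lo)-\nabla\phi^\hi\cdot\nabla P_jf .
\]
Let $K_j$ be the kernel of $P_j$. The commutator is bounded pointwise by
\[
C\|\nabla^2\phi\|_\infty\int_{\R^d}|y||K_j(y)||\nabla\tilde f(x-y)|\,\dd y,
\]
and $|\nabla\phi^\hi|\le C2^{-j}\|\nabla^2\phi\|_\infty$. Hence~\eqref{eq:conv} gives~\eqref{eq:c1}.

The difference in~\eqref{eq:c2} equals
\[
\int_{\R^d}\big(\rho(x-y)-\rho(x)\big)\nabla K_j(y)\cdot\nabla\phi^\hi(x-y)\,\dd y .
\]
We use the second inequality in~\eqref{eq:slow} and note that $|y|(1+L2^j|y|)|\nabla K_j(y)|$ is bounded in $L^1(\R^d)$, uniformly in $j$.
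\end{proof}

\section{Local classical solutions}\label{sec:local}

\subsection{Preliminaries and uniqueness}

Let $u$ be a strong solution. The field $-\nabla p_i$ has a bi-Lipschitz flow $X_i$, and the continuity equation with this field has a unique bounded solution~\cite{DL}. Therefore
\begin{equation}\label{eq:lagr}
u_i(t,X_i(t,x))=\uin_i(x)\exp\int_0^t\Delta p_i(\tau,X_i(\tau,x))\,\dd\tau\quad\text{for a.e. }x.
\end{equation}
In particular, the masses are conserved, and $z_i=\sqrt{u_i}$ satisfies
\begin{equation}\label{eq:z}
\partial_tz_i=\divv(z_i\nabla p_i)-\tfrac12z_i\Delta p_i
\end{equation}
in distributions.

\begin{lemma}[Stability]\label{l:stab}
Let $u$ and $\bar u$ be strong solutions on $[0,T]$ with $\sup_t\Lip\sqrt{\bar u(t)}\le L$. Put $\zeta=\sqrt u-\sqrt{\bar u}$ and $h=B(u-\bar u)$. Then
\[
\sup_{t\le T}\|\zeta(t)\|^2+\int_0^T\|\nabla h\|^2\dd t\le C\exp\Big(CL^2T+\int_0^T\|\Delta h\|_\infty\dd t\Big)\|\zeta(0)\|^2 .
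\]
\end{lemma}

\begin{proof}
The function $\bar z_i=\sqrt{\bar u_i}$ is Lipschitz in $x$, and $\partial_t\bar z_i\in L^1(0,T;L^\infty)$ by~\eqref{eq:z}. It is therefore an admissible test function in the equation for $z_i$. By conservation of mass,
\begin{align*}
\frac12\frac{\dd}{\dd t}\|\zeta_i\|^2&=-\frac{\dd}{\dd t}\int z_i\bar z_i\,\dd x
=\int\Big(z_i\nabla h_i\cdot\nabla\bar z_i+\frac12z_i\bar z_i\Delta h_i\Big)\dd x\\
&=\int\Big(\zeta_i\nabla h_i\cdot\nabla\bar z_i+\frac14(u_i-\bar u_i)\Delta h_i-\frac14\zeta_i^2\Delta h_i\Big)\dd x .
\end{align*}
In the last step we used $2\bar z_i\nabla\bar z_i=\nabla\bar u_i$ and $2z_i\bar z_i=u_i+\bar u_i-\zeta_i^2$. The projection of $u-\bar u$ onto $\ran B$ is a linear function of $h$. We may therefore integrate by parts, and~\eqref{eq:Bxi} gives $\int(u-\bar u)\cdot\Delta h\,\dd x\le-|B|^{-1}\|\nabla h\|^2$. The inequalities of Young and Gronwall finish the proof.
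\end{proof}

\subsection{Uniform bounds}

We call a strong solution \emph{regular} if $u\in C([0,T];\X^{s_0}_1)$ and $p\in L^2(0,T;\Bes^{s_0+1}_{2,1})$. Then $u\in C([0,T];C^1)$, the Lipschitz constant of $\sqrt{u(t)}$ is bounded, and $\partial_tu,\nabla^2p\in L^2(0,T;C(\T^d))$. This justifies the computations below. For a vector $g$, we write $g/\omega_j$ for the vector with components $g_i/\omega_j[u_i]$.

\begin{lemma}[Energy inequality]\label{l:energy}
Let $u$ be regular. Suppose that $g\in H^1(0,T;L^2)$ has spectrum in $\{|\xi|\le2^j\}$ and satisfies
\[
\partial_tg_i=\nabla p_i\cdot\nabla g_i+u_i\Delta(Bg)_i+r_i,\qquad i=1,\dots,n.
\]
Then
\[
\frac12\frac{\dd}{\dd t}\Big\|\frac g{\omega_j}\Big\|^2+|B|^{-1}\|\nabla Bg\|^2
\le\Big\|\frac g{\omega_j}\Big\|\Big(\|\Delta p\|_\infty\Big\|\frac g{\omega_j}\Big\|+\|\nabla Bg\|+\Big\|\frac r{\omega_j}\Big\|\Big).
\]
\end{lemma}

\begin{proof}
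Write $\omega=\omega_j[u_i]$. We have $(\partial_t-\nabla p_i\cdot\nabla)\omega^2=u_i\Delta p_i$ and $u_i/\omega^2=1-4^{-j}/\omega^2$. Hence
\begin{align*}
\frac12\frac{\dd}{\dd t}\int\frac{g_i^2}{\omega^2}\,\dd x
={}&-\frac12\int\frac{g_i^2}{\omega^2}\Big(1+\frac{u_i}{\omega^2}\Big)\Delta p_i\,\dd x+\int g_i\Delta(Bg)_i\,\dd x\\
&-4^{-j}\int\frac{g_i}{\omega^2}\Delta(Bg)_i\,\dd x+\int\frac{g_ir_i}{\omega^2}\,\dd x .
\end{align*}
We sum over $i$. By~\eqref{eq:Bxi}, the second terms add up to at most $-|B|^{-1}\|\nabla Bg\|^2$. In the third terms we use $4^{-j}/\omega\le2^{-j}$ and $\|\Delta Bg\|\le2^j\|\nabla Bg\|$.
\end{proof}

From now on, $E_j(t):=E_j[u(t)]$ and $D_j(t):=\|\nabla P_jp(t)\|$.

\begin{proposition}[A priori estimate]\label{p:envelope}
Let $u$ be regular on $[0,T]$ with $\sup_t\Lip\sqrt{u(t)}\le L$, and let $s\ge s_0$. Then, for every $k\ge1$,
\begin{equation}\label{eq:envelope}
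2^{ks}\Big(\sup_{[0,T]}E_k+\|D_k\|_{L^2(0,T)}\Big)\le C_0\,\Gamma\sum_j2^{-|j-k|/2}\,2^{js}E_j(0),
\end{equation}
where $\Gamma=\exp\big(C_{L,s}\int_0^T(1+\|\nabla^2p\|_\infty)\dd t\big)$ and $C_0$ depends only on $B$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:energy} to $g=P_ju$. The remainder $r_i$ is the sum of the differences in~\eqref{eq:c1} and~\eqref{eq:c2}, with $f=\rho=u_i$ and $\phi=p_i$. Thus
\[
\frac12\frac{\dd}{\dd t}E_j^2+|B|^{-1}D_j^2\le C_LE_j\bigg(\|\nabla^2p\|_\infty\sum_{|l-j|\le2}E_l+\sum_{l\ge j-2}D_l\bigg).
\]
Let $\beta_j>0$ satisfy $2\le\beta_{j+1}/\beta_j\le2^{s+1}$. Then $\beta_j\le C_s2^{j-l}\beta_l$ for $l\ge j-2$. Put $\mathcal E^2=\sum_j\beta_j^2E_j^2$ and $\mathcal D^2=\sum_j\beta_j^2D_j^2$. If $\mathcal E\in L^\infty(0,T)$ and $\mathcal D\in L^2(0,T)$, summation gives, in time-integrated form,
\begin{equation}\label{eq:summed}
\frac12\frac{\dd}{\dd t}\mathcal E^2+|B|^{-1}\mathcal D^2\le C_{L,s}\big(\|\nabla^2p\|_\infty\mathcal E^2+\mathcal E\mathcal D\big).
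\end{equation}
By the inequalities of Young and Gronwall, and after enlarging $C_{L,s}$,
\[
\mathcal E(t)^2+|B|^{-1}\int_0^t\mathcal D^2\dd\tau\le\Gamma^2\mathcal E(0)^2 .
\]
We choose $\beta_j=\min\{2^{j-k},2^{(s+1/2)(j-k)}\}$. The integrability conditions hold because $u$ is regular and $\beta_j\le2^j$. Since $s\ge3/2$, we have $2^{ks}\beta_j\le2^{-|j-k|/2}2^{js}$. As $\beta_k=1$, this proves~\eqref{eq:envelope}.
\end{proof}

\subsection{Convergence}

\begin{proposition}[Existence]\label{p:exist}
For every $R>0$ there are $T,L_1,M_1>0$ such that each datum with $[\uin]_{s_0,1}<R$ has a regular solution on $[0,T]$ with
\begin{gather}
\sup_{[0,T]}\Lip\sqrt u\le L_1,\qquad\|\nabla^2p\|_{L^2(0,T;L^\infty)}\le M_1,\label{eq:b1}\\
\sum_k2^{ks_0}\Big(\sup_{[0,T]}E_k+\|D_k\|_{L^2(0,T)}\Big)\le12C_0R.\label{eq:b2}
\end{gather}
This solution is the limit in $C([0,T];C^1)$ of smooth positive solutions obeying the same bounds.
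\end{proposition}

\begin{proof}
By conservation of mass, Lemma~\ref{l:lip} and Bernstein's inequality, there are $L_1$ and $M_1$, depending only on $R$, such that~\eqref{eq:b2} implies~\eqref{eq:b1} on any time interval. We take $L_1$ so large that also $\Lip\sqrt{\uin}\le L_1$. Choose $T\le1$ with $C_{2L_1,s_0}(T+2M_1\sqrt T)\le\log2$.

\emph{Step 1: smooth positive data.} Fix an integer $m>d/2+2$, and consider the maximal positive $H^m$ solution given by Theorem~A. It is regular by Lemma~\ref{l:compare}~(i). Suppose that~\eqref{eq:b1} holds with $2L_1$ and $2M_1$ on some interval $[0,t]$, $t\le T$. Then $\Gamma\le2$ on this interval. Since $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, estimate~\eqref{eq:envelope} gives~\eqref{eq:b2}, and hence~\eqref{eq:b1}, on $[0,t]$. By continuity, these bounds hold as long as $t\le T$ and the solution exists.

Now~\eqref{eq:envelope} with $s=m$ bounds the $H^m$ norm, and~\eqref{eq:lagr} bounds the densities away from zero. By Theorem~A, the solution exists on all of $[0,T]$. Using~\eqref{eq:envelope} for every $s$, and then the equation, we see that it is smooth.

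\emph{Step 2: general data.} Let $\uin_\delta=\vartheta_\delta*\uin+\delta$ with a non-negative mollifier $\vartheta_\delta$. By Lemma~\ref{l:compare}~(iii), $E_j[\uin_\delta]\le E_j[\uin]$, and Step~1 applies for small $\delta$. By Lemma~\ref{l:stab}, the solutions $u_\delta$ converge in $C([0,T];L^2)$ to some $u$. They are bounded in $C([0,T];C^1)$, so the convergence is uniform. The right-hand side of~\eqref{eq:envelope}, with $s=s_0$, is dominated by a summable sequence that does not depend on $\delta$. Hence $u_\delta\to u$ in $C([0,T];\X^{s_0}_1)$ and in $C([0,T];\Bes^{s_0}_{2,1})$, and $Bu_\delta\to Bu$ in $L^2(0,T;\Bes^{s_0+1}_{2,1})$. The equation and the bounds pass to the limit.
\end{proof}

\subsection{Regularity}

Schauder theory is not available near vacuum. We use instead the invariance of~\eqref{eq:B} under the scaling
\begin{equation}\label{eq:scaling}
u(t,x)\mapsto\lambda u(\lambda t,x),\qquad\lambda>0.
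\end{equation}

\begin{lemma}\label{l:classical}
If $T=T(R)$ is small enough, the solution of Proposition~\ref{p:exist} is classical.
\end{lemma}

\begin{proof}
\emph{Step 1: the time derivative.} First let $u$ be smooth and positive. The function $f=u+t\partial_tu$ satisfies
\[
\partial_tf_i=\divv(f_i\nabla p_i)+\divv(u_i\nabla(Bf)_i),\qquad f(0)=\uin .
\]
Since $|\nabla u_i|\le2L_1\sqrt{u_i}$, we have $|f_i|\le m(t)\sqrt{u_i}$ with $m=C(R)(1+\|\nabla^2p\|_\infty)$. Put $F_j=\|P_jf/\omega_j\|$ and $H_j=\|\nabla P_jBf\|$. We apply Lemma~\ref{l:energy} to $g=P_jf$. The first divergence is handled by~\eqref{eq:c1} and~\eqref{eq:c4}, and the second by~\eqref{eq:c2} and~\eqref{eq:c3}. This gives
\[
\frac12\frac{\dd}{\dd t}F_j^2+|B|^{-1}H_j^2\le C(R)F_j\mathcal R_j,
\]
where
\[
\mathcal R_j=\sum_{|k-j|\le2}\big(\|\nabla^2p\|_\infty F_k+2^j\|\nabla Bf\|_\infty E_k\big)+\sum_{k\ge j-2}\big(H_k+2^jmD_k\big).
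\]
Consequently,
\[
N_j:=\sup_{[0,T]}F_j+\|H_j\|_{L^2(0,T)}\le C(R)\Big(E_j(0)+\int_0^T\mathcal R_j\,\dd t\Big).
\]
Let $N=\sum_j2^{jd/2}N_j$, which is finite because $u$ is smooth. Bernstein's inequality gives $\int_0^T\|\nabla Bf\|_\infty\dd t\le C\sqrt TN$. By~\eqref{eq:b1}, $\int_0^TmD_k\,\dd t\le C(R)\|D_k\|_{L^2(0,T)}$. Together with~\eqref{eq:b1} and~\eqref{eq:b2}, this yields $N\le C(R)(1+\sqrt TN)$. For small $T$ we conclude that
\begin{equation}\label{eq:fbound}
\sum_j2^{jd/2}\sup_{[0,T]}\|P_jf\|\le C(R).
\end{equation}

For general data, the approximate solutions converge in $C([0,T];C^1)$. By the equation, the corresponding functions $P_jf$ converge uniformly for each $j$. Fatou's lemma shows that~\eqref{eq:fbound} persists, and so $f\in C([0,T];\Bes^{d/2}_{2,1})$. Thus $\partial_tu\in C((0,T];\Bes^{d/2}_{2,1})$, and $u$ is of class $C^1$ for $t>0$.

\emph{Step 2: the flux.} On the set where $t>0$ and $u_i>0$, we have
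\[
\Delta p_i=(\partial_tu_i-\nabla u_i\cdot\nabla p_i)/u_i .
\]
For a smooth cut-off function $\vp$ supported in this set, it follows that $\Delta(\vp p_i)$, and hence $\nabla^2(\vp p_i)$, is continuous in time with values in $\Bes^{d/2}_{2,1}$. So $\nabla^2p_i$ is continuous there, and the equation holds pointwise.

If $u_i(t,x)=0$ with $0<t<T$, then $\partial_tu_i(t,x)=0$ and $u_i(t,y)\le L_1^2|y-x|^2$. The flux $u_i\nabla p_i$ is therefore differentiable at $x$ with derivative zero, and the equation holds at $(t,x)$ as well.
\end{proof}

\subsection{Proof of the existence theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T^*$ be the supremum of all $T$ for which a regular solution exists on $[0,T]$. Proposition~\ref{p:exist} gives~(i), and Lemma~\ref{l:stab} gives~(ii). Applying Lemma~\ref{l:classical} from varying initial times, we see that $u$ is classical. The regularity in $\X^s_q$ and $\Bes^{s+1}_{2,q}$ follows by taking the $\ell^q$ norm in~\eqref{eq:envelope}. Here the supremum in time inside the norm gives uniformly small tails, and hence continuity in time. For $Bu$ we use Minkowski's inequality and $q\le2$.

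If~\eqref{eq:criterion} fails and $T^*<\infty$, then~\eqref{eq:envelope} bounds $[u(t)]_{s_0,1}$ on $[0,T^*)$. Proposition~\ref{p:exist} then extends the solution beyond $T^*$, which is impossible. This proves~(iv).

For~(iii), let $R>\sup_{t\le T}[u(t)]_{s_0,1}$. For large $\nu$, the solutions $u_\nu$ exist and satisfy~\eqref{eq:b1} and~\eqref{eq:b2} on an interval of length $T(R)$. There they converge uniformly to $u$ by Lemmas~\ref{l:stab} and~\ref{l:lip}, and~\eqref{eq:envelope} shows that the tails are uniformly small. This proves~(iii) on that interval. Finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
By Lemma~\ref{l:compare}, the datum belongs to $\X^s_2$ in case~(i) and to $\X^{s-1}_2$ in case~(ii). Theorem~\ref{thm:main} and Lemma~\ref{l:compare}~(i) give the asserted regularity. They also give $T^*\ge c$ when the relevant norm of the datum equals one, and the general bounds follow from~\eqref{eq:scaling}. In case~(iii), $u\in C([0,T^*);H^s)$ for every $s$, and the equation gives smoothness in time.
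\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{The threshold for non-negative data}

The obstruction is the one familiar from waiting times for the porous-medium equation~\cite{Vazquez}: a zero of the density can persist only if the datum grows at most quadratically near it.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
After relabelling, $b_{11}>0$. Let $\uin_i=0$ for $i\ne1$ and
\[
\uin_1(x)=\sum_{k\ge1}\frac1k\,g_k(x),\qquad g_k(x)=|x|^2\chi(2^kx),\quad x\in[-\pi,\pi]^d.
\]
For every integer $m\ge0$, we have $\|P_jg_k\|\le C_m2^{-jm}2^{k(m-2-d/2)}$. Hence $2^{j(s_0+1)}\|P_jg_k\|\le C2^{-|j-k|}$, and $\uin\in\Bes^{s_0+1}_{2,q}$ for every $q>1$. Since $E_j[\uin]\le2^j\|P_j\uin\|$, the datum belongs to all the classes in the statement.

Suppose that a strong solution exists. By~\eqref{eq:lagr}, the other components vanish, so that $p_1=b_{11}u_1$. Pick a time $t$ with $u_1(t)\in W^{2,\infty}$. By~\eqref{eq:lagr} and continuity,
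\[
C^{-1}\uin_1(x)\le u_1(t,X_1(t,x))\le C\uin_1(x)\quad\text{for all }x.
\]
Thus $X_1(t,0)$ is a zero, and hence a minimum point, of $u_1(t)$. It follows that
\[
\uin_1(x)\le C|X_1(t,x)-X_1(t,0)|^2\le C|x|^2 .
\]
This is false, because $\uin_1(x)/|x|^2\to\infty$ as $x\to0$.
\end{proof}

\subsection{The loss of one derivative}

We need a standard parabolic estimate. Let $r>s_0$, and let $v\in C([0,T];H^r)\cap L^2(0,T;H^{r+1})$ solve $\partial_tv=\divv(A\nabla v)$. Suppose that $v$ takes values in a fixed subspace on which $\xi\cdot A\xi\ge\kappa|\xi|^2$. With $\Lambda=(1-\Delta)^{1/2}$, the Kato--Ponce inequality~\cite{KP} and Sobolev embedding give $\|[\Lambda^r,A]\nabla v\|\le C\|A\|_{H^r}\|v\|_{H^r}$. Therefore
\begin{equation}\label{eq:parab}
\frac{\dd}{\dd t}\|v\|_{H^r}^2+\kappa\|\nabla v\|_{H^r}^2\le C\kappa^{-1}\|A\|_{H^r}^2\|v\|_{H^r}^2,
\end{equation}
where $\|v\|_{H^r}=\|\Lambda^rv\|$. For~\eqref{eq:Rk1}, the pressure solves
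\begin{equation}\label{eq:pressure}
\partial_t\pp=\divv(a\nabla\pp),\qquad a=\sum_ik_iu_i\ge(\min_ik_i)\,\pp,
\end{equation}
and obeys the maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
We set $u_i=0$ for $i>3$. Decreasing $\eta$, we may assume that $\eta<1$ and that $\alpha:=s-1+\eta-d/2>1$ is not an integer. Define
\[
\psi=\sum_{i=1,3}\frac{u_i}{k_i-k_2},\qquad
\vp=\sum_{i=1,3}\frac{k_iu_i}{k_i-k_2}=k_2\psi+\pp-u_2 .
\]
Then $\partial_t\psi=\divv(\vp\nabla\pp)$, that is,
\begin{equation}\label{eq:jordan}
(\partial_t-k_2\nabla\pp\cdot\nabla)\psi=\vp\Delta\pp+|\nabla\pp|^2-\nabla\pp\cdot\nabla u_2 .
\end{equation}
Where $\vp$ and $u_2$ vanish, $\psi$ travels with the velocity of $u_2$ and is forced by $\nabla u_2$. This is the Jordan block mentioned in the introduction.

\emph{Step 1: a resonant background.} Choose a smooth datum with $\bar u^\ini_2=0$ and $\bar u^\ini_1,\bar u^\ini_3>0$ such that, near the origin,
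\[
k_1\bar u^\ini_1=k_2-k_1+x_1,\qquad k_3\bar u^\ini_3=k_3-k_2-x_1 .
\]
There $\nabla\bar\pp^\ini=\gamma e_1$ with $\gamma=1/k_1-1/k_3>0$. Let $\bar u$ be the smooth solution, and let $\bar x(t)$ be the integral curve of $-k_2\nabla\bar\pp$ starting at $0$.

Near the origin, $U=(\bar u^\ini_1+\gamma t,\,0,\,\bar u^\ini_3-\gamma t)$ also solves~\eqref{eq:Rk1}. Its integral curve is $-k_2\gamma te_1$, and along this curve the value of $\vp$ is $(-1+\gamma t)+(1-\gamma t)=0$. The equation determines all time derivatives at $(0,0)$ from the spatial derivatives of the datum at $0$. Hence $\bar u$ and $U$ have the same Taylor series at $(0,0)$, and so do the two curves at $t=0$. Consequently,
\begin{equation}\label{eq:flat}
|\bar\vp(t,\bar x(t))|\le C_Nt^N\quad\text{for every $N$ and small }t.
\end{equation}

\emph{Step 2: the perturbation.} Let $\sigma=s-d/2+\eta/4>2$. We obtain $\uin_\lambda$ from $\bar u^\ini$ by replacing the second component with $\lambda^{-\sigma}\chi(\lambda x)$. Then $\|\uin_\lambda-\bar u^\ini\|_{H^s}\le C\lambda^{-\eta/4}$. Fix $T<T^*(\bar u^\ini)$ and drop the index $\lambda$. By Theorem~\ref{thm:main}~(iii) and Lemmas~\ref{l:lip} and~\ref{l:compare}, $u\to\bar u$ in $C([0,T];C^1)$, and both $\Lip\sqrt u$ and $\|\nabla^2\pp\|_{L^2(0,T;L^\infty)}$ stay bounded.

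We have $\|\sqrt{\uin}-\sqrt{\bar u^\ini}\|\le C\lambda^{-(\sigma+d)/2}\le C\lambda^{-(d+2)/2}$. Lemma~\ref{l:stab} and the inequality $\|f\|_\infty\le C\|f\|^{2/(d+2)}\|f\|_{W^{1,\infty}}^{d/(d+2)}$ give
\[
\sup_{t\le T}\|u-\bar u\|_\infty+\|\nabla(\pp-\bar\pp)\|_{L^2(0,T;L^\infty)}\le C\lambda^{-1}.
\]
Let $x(t)$ be the integral curve of $-k_2\nabla\pp$ starting at $0$. Gronwall's lemma yields $|x(t)-\bar x(t)|\le C\lambda^{-1}$. By~\eqref{eq:flat} with $N\ge4/\eta$,
\begin{equation}\label{eq:resonance}
|\vp(t,x(t))|\le C\lambda^{-1}\quad\text{for }0\le t\le t_\lambda:=\lambda^{-\eta/4}.
\end{equation}

\emph{Step 3: testing at scale $1/\lambda$.} Suppose that $u$ is bounded in $L^\infty(0,T;H^{s-1+\eta})$ along a sequence $\lambda\to\infty$. By~\eqref{eq:parab} and~\eqref{eq:pressure}, $\pp$ is then bounded in $L^2(0,T;H^{s+\eta})$. Thus
\begin{equation}\label{eq:holder}
\|u\|_{L^\infty(0,T;C^\alpha)}+\|\nabla\pp\|_{L^2(0,T;C^\alpha)}\le C .
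\end{equation}
Let $\theta=\Delta^{2m}\partial_1\chi$ with an integer $m>\alpha$. The moments of $\theta$ vanish up to order $4m$, and $c_\theta:=\int\theta\,\partial_1\chi\,\dd y>0$. Put
\[
\langle f\rangle_t=\int_{\R^d}f(x(t)+y/\lambda)\,\theta(y)\,\dd y .
\]
Taylor expansion at $x(t)$ gives
\begin{equation}\label{eq:test}
|\langle f\rangle_t|\le C\lambda^{-\alpha}\|f\|_{C^\alpha},\qquad
|\langle fg\rangle_t|\le C\lambda^{-\alpha}\big(\|f\|_{C^\alpha}+\lambda|f(x(t))|\big)\|g\|_{C^{\alpha-1}}.
\end{equation}
For the second bound, apply the first to the product of $f$ and the Taylor polynomial of $g$. The remainder of $g$ is $O(\lambda^{1-\alpha}\|g\|_{C^{\alpha-1}})$, and $|f|\le|f(x(t))|+C\lambda^{-1}\|f\|_{C^1}$ on the region of integration.

With $b(t)=\nabla\pp(t,x(t))$, equation~\eqref{eq:jordan} yields
\[
b\cdot\langle\nabla u_2\rangle_t=-\frac{\dd}{\dd t}\langle\psi\rangle_t+\big\langle(\nabla\pp-b)\cdot\nabla(k_2\psi-u_2)+\vp\Delta\pp+|\nabla\pp|^2\big\rangle_t .
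\]
The factor $\nabla\pp-b$ vanishes at $x(t)$. From~\eqref{eq:resonance}, \eqref{eq:holder} and~\eqref{eq:test} we infer that
\begin{equation}\label{eq:upper}
\bigg|\int_0^{t_\lambda}b\cdot\langle\nabla u_2\rangle_t\,\dd t\bigg|\le C\lambda^{-\alpha}.
\end{equation}
On the other hand, $\int_0^t\|\nabla^2\pp\|_\infty\dd\tau\le C\sqrt t$. By~\eqref{eq:lagr}, this implies
\[
\lambda^\sigma u_2(t,x(t)+y/\lambda)=\chi(y)+O(\sqrt t)\quad\text{for }|y|\le1.
\]
Moreover, $b\to\gamma e_1$ uniformly on $[0,t_\lambda]$. After an integration by parts in $y$, we find that the integral in~\eqref{eq:upper} equals
\[
(\gamma c_\theta+o(1))\,t_\lambda\lambda^{1-\sigma}=(\gamma c_\theta+o(1))\,\lambda^{-\alpha+\eta/2}.
\]
This contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{The threshold for positive data}

For two positive species we use the normal form of~\cite[Section~3]{DHJ}. The map $u\mapsto(w,\pp)$ with $w=k_1^{-1}\log u_1-k_2^{-1}\log u_2$ is a diffeomorphism from $(0,\infty)^2$ onto $\R\times(0,\infty)$. Expressing $\partial_tw=\nabla\pp\cdot\nabla\log(u_1/u_2)$ in these variables gives
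\begin{equation}\label{eq:w}
\partial_tw=Y\nabla\pp\cdot\nabla w+Z|\nabla\pp|^2,\qquad Y=\frac{k_1k_2\pp}{a},\quad Z=\frac{k_1-k_2}a .
\end{equation}
We regard $a$, $Y$ and $Z$ as functions of $(w,\pp)$. If $k_1\ne k_2$, then
\begin{equation}\label{eq:aw}
\partial_wa=(k_1-k_2)\Big(\frac1{k_1u_1}+\frac1{k_2u_2}\Big)^{-1}\ne0,\qquad\partial_wY=-\frac Ya\,\partial_wa .
\end{equation}
We shall derive an equation for perturbations at small scales and compare it with Burgers' equation. It resembles Otto's relaxed model of two-phase flow in porous media~\cite{Otto}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that the assertion fails for some $\eps,T,K$. We may assume that $T<T^*(\bar u^\ini)$ and that $e:=\nabla\bar\pp^\ini(0)\ne0$. Put $\alpha=s-d/2\in(0,1)$.

\emph{Step 1: bounds.} For $W_0\in C_c^\infty(\R^d)$ and small $\ell>0$, consider the datum
\[
w^\ini=\bar w^\ini+\ell^\alpha W_0(x/\ell),\qquad\pp^\ini=\bar\pp^\ini .
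\]
There is $\eps'>0$ such that $\|W_0\|_{\dot H^s}\le\eps'$ implies $\|\uin-\bar u^\ini\|_{H^s}\le\eps$ for small $\ell$. The solution is then smooth and positive on $[0,T]$, with $\|u\|_{H^s}\le K$. As in~\cite{HJ}, we use the relative entropy, for which a direct computation gives
\[
\frac{\dd}{\dd t}\sum_i\frac1{k_i}\int\Big(u_i\log\frac{u_i}{\bar u_i}-u_i+\bar u_i\Big)\dd x
=-\|\nabla h\|^2+\sum_i\int(u_i-\bar u_i)\nabla\log\bar u_i\cdot\nabla h\,\dd x,
\]
where $h=\pp-\bar\pp$. Since $u$ is bounded and $\bar u$ is positive, the relative entropy is comparable to $\|u-\bar u\|^2$. Hence $\|u-\bar u\|\le C\ell^s$, with $C$ depending on $W_0$. By interpolation with the $H^s$ bound, $u\to\bar u$ uniformly as $\ell\to0$. For small $\ell$ we therefore have
\[
\|w-\bar w\|\le C\ell^s,\qquad\|w-\bar w\|_{H^s}\le K',
\]
where $K'$ does not depend on $W_0$. Next, $h(0)=0$ and
\begin{equation}\label{eq:h}
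\partial_th=\divv\big(a\nabla h+(a-\bar a)\nabla\bar\pp\big).
\end{equation}
Testing with $h$ gives $\|h(t)\|^2+\int_0^t\|\nabla h\|^2\le Ct\ell^{2s}$.

\emph{Step 2: the limit equation.} Let $\bar x(t)$ be the integral curve of $-\bar Y\nabla\bar\pp$ starting at $0$. We introduce the variables $(\tau,y)$ by $t=\ell^{1-\alpha}\tau$ and $x=\bar x(t)+\ell y$, and set
\[
W^\ell=\ell^{-\alpha}(w-\bar w),\qquad Q^\ell=\ell^{-\alpha}h,\qquad G^\ell=\ell^{-\alpha}\nabla_xh .
\]
Consider bounded intervals of $\tau$, with norms in $y$ taken over one period. By Step~1, $W^\ell$ is bounded in $L^\infty_\tau L^2_y$ and $\|W^\ell\|_{\dot H^s}\le CK'$. Moreover, $Q^\ell\to0$ in $L^\infty_\tau L^2_y$, and $G^\ell$ is bounded in $L^2_{\tau,y}$. Equations~\eqref{eq:w} and~\eqref{eq:h} become
\begin{gather*}
\begin{aligned}
\partial_\tau W^\ell={}&\big(YG^\ell+\ell^{-\alpha}(Y-\bar Y)\nabla_x\bar\pp+O(\ell^{1-\alpha}|y|)\big)\cdot\nabla_yW^\ell\\
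&+\ell^{1-\alpha}O\big(|W^\ell|+|Q^\ell|+|G^\ell|+|G^\ell|^2\big),
\end{aligned}\\
\divv_y\big(aG^\ell+\ell^{-\alpha}(a-\bar a)\nabla_x\bar\pp\big)=\ell^\alpha\partial_\tau Q^\ell-\ell\,\bar x'(t)\cdot G^\ell .
\end{gather*}
In particular, $\partial_\tau W^\ell$ is bounded in $L^1_\loc$. Since $s>1$, the Aubin--Lions lemma~\cite[Corollary~4]{Simon} gives a subsequence along which $W^\ell\to W$ and $\nabla_yW^\ell\to\nabla_yW$ strongly in $L^2_\loc([0,\infty)\times\R^d)$, while $G^\ell\rightharpoonup G$ weakly.

Let a subscript $0$ denote evaluation at the state $\bar u^\ini(0)$. Then $Y\to Y_0$ locally uniformly in $(\tau,y)$, and $\ell^{-\alpha}(Y-\bar Y)\to(\partial_wY)_0W$ in $L^2_\loc$. The same holds for $a$. For almost every $\tau$, the field $G(\tau)\in L^2(\R^d)$ is thus curl-free and satisfies $\divv(a_0G+(\partial_wa)_0We)=0$. Hence $G=-a_0^{-1}(\partial_wa)_0\Pi(We)$, where $\Pi=\nabla\Delta^{-1}\divv$. By~\eqref{eq:aw}, the limit of the first equation is
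\[
\partial_\tau W+(W\hat e+\Pi(W\hat e))\cdot\nabla W=0,\qquad\hat e=Y_0a_0^{-1}(\partial_wa)_0\,e\ne0 .
\]
After an orthogonal change of $y$ and a rescaling of $\tau$, we may assume that $\hat e=e_1$. Then
\begin{equation}\label{eq:limit}
\partial_\tau W+b[W]\cdot\nabla W=0,\qquad b[W]=We_1+\Pi(We_1),\qquad W(0)=W_0 .
\end{equation}
The equation is invariant under $W\mapsto\lambda W(\lambda\tau,y)$, which removes the smallness condition on $W_0$. We conclude that, for every $W_0\in C_c^\infty(\R^d)$, problem~\eqref{eq:limit} has a solution $W\in L^\infty_\loc([0,\infty);H^s(\R^d))$ with
\begin{equation}\label{eq:Cstar}
\sup_{\tau>0}\|W(\tau)\|_{\dot H^s}\le C_*\|W_0\|_{\dot H^s},
\end{equation}
where $C_*$ does not depend on $W_0$.

\emph{Step 3: comparison with Burgers' equation.} Let $V_0=-\frac12y_1\chi(y)$. Then $\partial_1V_0\ge-1/2$, with equality near the origin. The solution of $\partial_\tau V+2V\partial_1V=0$, $V(0)=V_0$, is smooth and compactly supported for $\tau<1$. Its $L^2$ norm is constant, and
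\begin{equation}\label{eq:burgers}
\|\partial_1V(\tau)\|^2=\int_{\R^d}\frac{(\partial_1V_0)^2}{1+2\tau\partial_1V_0}\,\dd y\to\infty\quad\text{as }\tau\uparrow1.
\end{equation}
Write $y=(y_1,y')$ and $V^M(\tau,y)=V(\tau,y_1,y'/M)$ for $M\ge1$. Let $W^M$ be a solution from Step~2 with datum $V^M(0)$. The difference $F=W^M-V^M$ satisfies
\[
\partial_\tau F+b[W^M]\cdot\nabla F=-b[F]\cdot\nabla V^M+\big((I-\Pi)(V^Me_1)\big)\cdot\nabla V^M .
\]
We may test this equation with $F$, because $H^s\subset H^1\cap L^\infty$. Using $\divv b[W^M]=2\partial_1F+2\partial_1V^M$ and $\int F^2\partial_1F\,\dd y=0$, we get
\[
\frac{\dd}{\dd\tau}\|F\|^2\le C\|\nabla V\|_\infty\big(\|F\|^2+\|(I-\Pi)(V^Me_1)\|^2\big).
\]
By dominated convergence,
\[
M^{1-d}\|(I-\Pi)(V^Me_1)\|^2=C\int_{\R^d}\frac{|\xi'|^2}{M^2\xi_1^2+|\xi'|^2}|\widehat V(\tau,\xi)|^2\dd\xi\to0\quad\text{as }M\to\infty.
\]
For $d=1$ this term is zero. Hence $W^M(\tau,y_1,My')\to V(\tau,y)$ in $L^2(\R^d)$ for every $\tau<1$. By lower semicontinuity and~\eqref{eq:Cstar},
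\[
\big\||\partial_1|^sV(\tau)\big\|\le C_*\liminf_{M\to\infty}M^{(1-d)/2}\|V^M(0)\|_{\dot H^s}\le C_*\|V_0\|_{\dot H^s}.
\]
Since $s>1$, this contradicts~\eqref{eq:burgers}.
\end{proof}

\section{Global existence and blow-up}\label{sec:global}

\subsection{Small pressure gradients}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
In this proof, constants may depend on $R$ and $\kappa$. Consider a time $T<T^*$ such that
\begin{equation}\label{eq:boot}
\sup_{t\le T}[u(t)]_{s,2}\le R+1,\qquad\sup_{t\le T}\|u(t)-\uin\|_\infty\le\kappa/2 .
\end{equation}
By Lemmas~\ref{l:lip} and~\ref{l:compare}, $\|u\|_{H^s}+\Lip\sqrt u\le C$ on $[0,T]$. Let $v$ be $B^{1/2}u$ minus its mean, which is constant in time. Then $v$ takes values in $\ran B$ and solves
\[
\partial_tv=\divv(A\nabla v),\qquad A=B^{1/2}\diag(u_1,\dots,u_n)B^{1/2}.
\]
By~\eqref{eq:nondeg} and~\eqref{eq:boot}, $A$ is uniformly positive definite on $\ran B$. The $L^2$ estimate, \eqref{eq:parab} and interpolation give
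\[
\frac{\dd}{\dd t}\|v\|^2+c\|\nabla v\|^2\le0,\qquad
\frac{\dd}{\dd t}\|v\|_{H^s}^2+c\|\nabla v\|_{H^s}^2\le C\|\nabla v\|^2 .
\]
For a suitable $C_1$, the function $\mathcal F=\|v\|_{H^s}^2+C_1\|v\|^2$ therefore satisfies $\mathcal F'+c\|\nabla v\|_{H^s}^2\le0$. We also have $\mathcal F\le C\|\nabla v\|_{H^s}^2$ and $\mathcal F(0)\le C\mu^2$. Hence there is $\gamma>0$ such that
\begin{equation}\label{eq:decay}
\int_0^Te^{2\gamma t}\|\nabla p\|_{H^s}^2\dd t\le C\mu^2,\qquad\int_t^T\|\nabla p\|_{H^s}\dd\tau\le C\mu e^{-\gamma t}\quad\text{for }t\le T.
\end{equation}
Estimate~\eqref{eq:summed} with $\beta_j=2^{js}$ gives $\frac{\dd}{\dd t}\mathcal E^2\le C\|\nabla p\|_{H^s}$, and the equation gives $\|\partial_tu\|_{H^{s-1}}\le C\|\nabla p\|_{H^s}$. Thus $[u(t)]_{s,2}\le R+C\sqrt\mu$ and $\|u(t)-\uin\|_\infty\le C\mu$ on $[0,T]$. For small $\mu$ these bounds are strictly better than~\eqref{eq:boot}, which therefore holds for all $T<T^*$. Now~\eqref{eq:criterion} shows that $T^*=\infty$. The convergence follows from~\eqref{eq:decay} and the bound on $\partial_tu$.
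\end{proof}

\subsection{Crossing of characteristics}

The mechanism is the same as for Burgers' equation. The point is to control the flux $a\partial_x\pp$ by an estimate that does not involve $\partial_xw$.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We use the variables of~\eqref{eq:w} and put $c(w,\pp)=Y/a=k_1k_2\pp/a^2$. By~\eqref{eq:aw}, we can fix numbers $w_+$ and $w_-$, as close to zero as we like, with
\[
c_+:=c(w_+,1)>c_-:=c(w_-,1).
\]
For small $\mu>0$, let $x_\pm=\pi/2\pm\mu^2$. We take a smooth datum that depends only on $x=x_1$, is even, and satisfies
\[
\pp^\ini=1-\mu\cos x,\qquad w^\ini(x_\pm)=w_\pm,
\]
with $w^\ini$ taking values between $w_-$ and $w_+$. The solution is smooth and positive on $[0,T^*)$. By uniqueness, it is even and depends only on $(t,x)$. The constants below do not depend on $\mu$.

\emph{Step 1: the flux.} By the maximum principle, $|\pp-1|\le\mu$, so $a$ lies between two positive constants. Let $J=a\pp_x$. Since $k_1^2u_1+k_2^2u_2=(k_1+k_2)a-k_1k_2\pp$, we have
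\[
\pp_t=J_x,\qquad a_t=(k_1+k_2)J_x-k_1k_2(\pp\pp_x)_x .
\]
Moreover, $\int(\pp\pp_x)_x\pp_x^2\,\dd x=\frac23\int\pp_x^4\,\dd x$. Hence $\mathcal I=\int a\pp_x^2\,\dd x$ satisfies
\[
\mathcal I'=-2\|J_x\|^2+(k_1+k_2)\int J_x\pp_x^2\,\dd x-\frac23k_1k_2\int\pp_x^4\,\dd x .
\]
By evenness, $J(t,0)=0$, and so $\|J\|_\infty\le C\|J_x\|$. It follows that
\[
\mathcal I'\le-(2-C\sqrt{\mathcal I})\|J_x\|^2,\qquad\mathcal I\le C\|J_x\|^2,\qquad\mathcal I(0)\le C\mu^2 .
\]
For small $\mu$, the function $\mathcal I$ thus decays exponentially, and $\int_0^{T^*}e^{\gamma t}\|J_x\|^2\dd t\le C\mu^2$ for some $\gamma>0$. In particular,
\begin{equation}\label{eq:J}
\int_0^{T^*}\big(\|J\|_\infty+\|J_x\|\big)\dd t\le C\mu,\qquad\int_0^{T^*}\|J\|_\infty^2\,\dd t\le C\mu^2 .
\end{equation}
By~\eqref{eq:w} and~\eqref{eq:J}, the value of $w$ changes by at most $C\mu^2$ along each characteristic $X'=-c(w,\pp)J$. Therefore $u$ stays in a compact subset of $(0,\infty)^2$.

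\emph{Step 2: two characteristics cross.} Suppose that $T^*=\infty$, and let $X_\pm$ be the characteristics in $\R$ starting at $x_\pm$. Their velocity field is smooth, so $X_-(t)<X_+(t)$ for all $t$. By~\eqref{eq:J}, $|X_\pm-\pi/2|\le C\mu$. Along $X_\pm$ we thus have
\[
c(w,\pp)=c_\pm+O(\mu),\qquad|J(t,X_\pm)-J(t,\pi/2)|\le C\sqrt\mu\,\|J_x\| .
\]
The pressure converges uniformly to its mean, which equals one. Hence
\[
\int_0^\infty J(t,\pi/2)\,\dd t=\int_0^{\pi/2}(1-\pp^\ini)\,\dd x=\mu .
\]
Together with~\eqref{eq:J}, this gives
\[
\lim_{t\to\infty}\big(X_+(t)-X_-(t)\big)=-(c_+-c_-)\mu+O(\mu^{3/2}).
\]
The right-hand side is negative for small $\mu$, which is a contradiction. So $T^*<\infty$.

\emph{Step 3: the gradient blows up.} Suppose that $u_x$ is bounded on $[0,T^*)$. Then $\Lip\sqrt u$ is bounded, and $|\pp_{xx}|+|a_t|\le C(1+|J_x|)$. Testing $J_t=aJ_{xx}+a_t\pp_x$ with $-J_{xx}$, we obtain
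\[
\frac{\dd}{\dd t}\|J_x\|^2+C^{-1}\|J_{xx}\|^2\le C(1+\|J_x\|^2),
\]
where $C$ may now depend on the solution. Thus $J_x$ and $\pp_{xx}$ belong to $L^2(0,T^*;L^\infty)$. This contradicts~\eqref{eq:criterion}.
\end{proof}

\end{document}
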